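\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\E}{\mathcal E}
\newcommand{\cqfd}{\hfill$\Box$\par\medskip}
\newcommand{\step}[1]{\par\medskip\noindent{\it #1}\par\noindent}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\curl}{curl}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\title{Global isotropic realizability of non-vanishing strain fields for the two-dimensional Stokes equation}
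\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The strain field $e(U)$ of a plane incompressible flow is isotropically realizable if $U$ solves the Stokes equation for some positive viscosity. Briane proved this in a given disk when $DU$ is periodic and $C^4$-close to its average, with a threshold depending on the disk. We show that every non-vanishing $C^1$ strain field in $\RR^2$ is realizable in every disk. A periodic one is realizable in the whole plane as soon as its values lie in a half-plane, in particular when its distance to its average is less than the norm of that average. Both bounds are optimal. Unlike electric fields, smooth periodic non-vanishing strain fields need not be realizable in the plane. We characterize, through the periodic lines of principal strain, those which are realizable in the plane together with all their uniformly small periodic perturbations.
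\end{abstract}

\section{Introduction}
A basic question in the theory of composites \cite{Mil} is which fields can occur in a medium made of isotropic materials. In conduction, Briane, Milton and Treibergs \cite{BMT} proved that a smooth periodic gradient $\nabla u$ without zeros always solves $\dv(\sigma\nabla u)=0$ in the whole space for some conductivity $\sigma>0$, which in general is not periodic. Other vector fields are treated in \cite{Bri2}.

The corresponding problem for incompressible fluids, or incompressible elastic solids, was raised by Briane \cite{Bri}. Let $U$ be a divergence free field in an open set $\Om\subset\RR^2$. Its strain field $e(U)=\frac12(DU+DU^T)$ is called {\em isotropically realizable} in $\Om$ if there are continuous functions $\mu>0$ and $p$ such that
\begin{equation}\label{Stokes}
-\Div\big(\mu\,e(U)\big)+\nabla p=0\quad\mbox{in }\Om.
\end{equation}
For $U\in C^4$, Theorem~2.1 of \cite{Bri} gives realizability near any point where $e(U)\neq0$. The main result of \cite{Bri}, Theorem~3.1, gives realizability in the disk $D(0,R)$ when $U(X)-MX$ is periodic with $C^5$-norm less than some $\ep_R$, where $M$ is a trace-free matrix with $M+M^T\neq0$. Its proof uses a semilinear wave equation for $\ln\mu$, whose solutions may blow up. It leaves open whether $\ep_R$ can be taken independent of $R$, and more generally whether the theorem of \cite{BMT} has an analogue for strain fields. We know of no later progress on these two questions. Equation \eqref{Stokes} is also studied in elastography as a linear hyperbolic equation for $\mu$, see Barbone and Gokhale \cite{BaGo}, but the issue there is uniqueness.

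We answer the first question positively and the second negatively, and we identify the obstruction.

In Section~\ref{s.bdd} we remove both smallness and periodicity in bounded sets. If $U\in C^2(\RR^2)^2$ and $e(U)$ has no zero, then $e(U)$ is realizable in every disk (Theorem~\ref{thm.bdd}).

Section~\ref{s.glo} concerns the whole plane. A non-vanishing strain field has two orthogonal families of principal lines. It is realizable in $\RR^2$ if each line of one family meets each line of the other (Theorem~\ref{thm.prod}). In the periodic case this holds whenever the values of $e(U)$ lie in a half-plane, hence under the sole condition
\begin{equation}\label{ball}
|e(U)-M_s|<|M_s|\quad\mbox{in }\RR^2,\qquad M_s:=\tfrac12(M+M^T)
\end{equation}
(Corollary~\ref{cor.half}). Our main result, Theorem~\ref{thm.main}, treats arbitrary periodic non-vanishing fields. A smooth one is realizable in $\RR^2$, together with all smooth periodic strain fields uniformly close to it, if and only if its principal lines do not form a pattern which we call a {\em channel}.

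Section~\ref{s.exa} shows that channels exist. This gives smooth periodic non-vanishing strain fields which are realizable in every disk but not in $\RR^2$, with values in a sector of any prescribed opening larger than $\pi$ (Theorem~\ref{thm.cex}). We also show that the radius in \eqref{ball} cannot be increased for any $M$, and that $C^2$ cannot be replaced by $C^{1,1}$.

\subsection*{Notations}
\begin{itemize}
\item $X=(x,y)$ and $Y=[0,1]^2$. A function is periodic if it is $\ZZ^2$-periodic.
\item $R_\perp$ is the rotation of angle $\pi/2$, $A:B={\rm tr}(A^TB)$ and $|A|^2=A:A$.
\item $\RR^{2\times2}_{s,0}$ is the Euclidean plane of trace-free symmetric matrices.
\item For an angle $\theta$ and a stream function $\psi$,
\[
A(\theta):=\begin{pmatrix}\cos2\theta&\sin2\theta\\ \sin2\theta&-\cos2\theta\end{pmatrix},\qquad
\E\psi:=e(R_\perp\nabla\psi)=\begin{pmatrix}-\psi_{xy}&\frac12(\psi_{xx}-\psi_{yy})\\ \frac12(\psi_{xx}-\psi_{yy})&\psi_{xy}\end{pmatrix}.
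\]
\item $k\in\{0,1,\dots,\infty\}$, and $c,C$ are positive constants which may change from line to line.
\end{itemize}

\section{Realizability in bounded sets for a non-vanishing field}\label{s.bdd}
Let $\Om$ be a simply connected open set, and let $U\in C^{k+2}(\Om)^2$ be a divergence free field such that $E:=e(U)$ has no zero. Then
\[
E=\kappa\,(e_1\otimes e_1-e_2\otimes e_2),\qquad\kappa>0,
\]
where $e_1,e_2$ are orthonormal vector fields of class $C^{k+1}$, unique up to their signs. We set $\p_i:=e_i\cdot\nabla$ and $a_i:=\dv e_i$. The flow of $e_i$ is denoted by $\ph^i_s$, and its orbits are called the {\em $i$-lines}. For continuous $f,g$, the equation $\p_if=g$ has the same meaning along the $i$-lines and in the sense of distributions.

We use the Poincar\'e--Bendixson theory freely (see, {\em e.g.}, \cite[Chap.~14]{KaHa}). In particular, an $i$-line meets a simple curve transverse to $e_i$ at most once, and each of its ends eventually leaves any compact subset of $\Om$. So a $1$-line and a $2$-line have at most one common point.

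\begin{Thm}\label{thm.bdd}
Under these assumptions, $e(U)$ is isotropically realizable in every open set $\omega\Subset\Om$, with $\mu,p\in C^k(\omega)$.
\end{Thm}

\noindent{\bf Proof of Theorem~\ref{thm.bdd}.}
We reduce \eqref{Stokes} to two coupled transport equations, which we solve by geometrical optics with a real exponential.

\step{First step: The principal stresses.}
Let $\Sigma:=f_1\,e_1\otimes e_1-f_2\,e_2\otimes e_2$. Since $\p_1e_1=-a_2e_2$ and $\p_2e_2=-a_1e_1$, the equation $\Div\Sigma=0$ takes the classical Lam\'e--Maxwell form
\begin{equation}\label{LM}
\p_1f_1+a_1(f_1+f_2)=0,\qquad \p_2f_2+a_2(f_1+f_2)=0.
\end{equation}
Moreover $\Sigma=\mu E-pI_2$ with $\mu=(f_1+f_2)/(2\kappa)$ and $p=(f_2-f_1)/2$. It is therefore enough to find a $C^k$ solution of \eqref{LM} with $f_1+f_2>0$. If $h_i>0$ satisfies $\dv(h_ie_i)=0$ and $f_i=h_ig_i$, then \eqref{LM} becomes
\begin{equation}\label{g}
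\p_1g_1=c_1g_2,\quad\p_2g_2=c_2g_1,\qquad c_1:=-a_1h_2/h_1,\quad c_2:=-a_2h_1/h_2.
\end{equation}

\step{Second step: A right inverse of $\p_i$.}
This construction follows Duistermaat and H\"ormander \cite[Section~6.4]{DuHo}. Let $O\subset\Om$ be open and simply connected, let $K\subset O$ be compact, and consider the flow of $e_i$ in $O$. Every forward orbit leaves $K$. Hence there are finitely many $\zeta_j\in C^\infty_c(O)$ with $\sum_j\zeta_j=1$ on $K$, and times $0<s_j<s_j'$, such that $\ph^i_s({\rm supp}\,\zeta_j)$ is defined for $0\le s\le s_j'$ and is disjoint from $K$ for $s_j\le s\le s_j'$. Let $\beta_j$ be smooth, equal to $1$ for $s\le s_j$ and to $0$ for $s\geq s_j'$. Set
\[
P_if(X):=\int_0^\infty\chi_i(X,s)\,f(\ph^i_{-s}X)\,ds,\qquad\chi_i(X,s):=\sum_j\beta_j(s)\,\zeta_j(\ph^i_{-s}X).
\]
The kernel is $C^{k+1}$, has compact support in the set where $s\ge0$ and $\ph^i_{-s}X$ is defined, and is extended by zero. For continuous $f$ and $X\in K$, differentiation along the flow gives
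\[
\p_iP_if(X)=\sum_j(\zeta_jf)(X)+\sum_j\int_0^\infty\beta_j'(s)\,(\zeta_jf)(\ph^i_{-s}X)\,ds=f(X).
\]

\step{Third step: A positive solution.}
Choose a simply connected open set $\omega'$ with $\omega\Subset\omega'\Subset\Om$. The second step with $(O,K)=(\Om,\overline{\omega'})$ provides $h_i:=\exp(-P_ia_i)\in C^k(\Om)$ such that $\dv(h_ie_i)=0$ in $\omega'$. Then $h_2e_1$ is curl free in $\omega'$, so that $h_2e_1=\nabla u$ with $u\in C^{k+1}(\omega')$.

From now on $P_i$ refers to $(O,K)=(\omega',\overline\omega)$. Put $m:=k$ if $k<\infty$, and $m:=0$ otherwise. For $\la\geq1$ define
\[
P^\la w(X):=e^{-\la u}P_1(e^{\la u}w)(X)=\int_0^\infty\chi_1(X,s)\,e^{-\la\Phi(X,s)}\,w(\ph^1_{-s}X)\,ds,
\]
where $\Phi(X,s)=\int_0^sh_2(\ph^1_{-t}X)\,dt$. On the support of $\chi_1$ we have $\Phi\geq cs$ and $|\p_X^\alpha\Phi|\le Cs$ for $|\alpha|\le m$. Thus $|\p^\alpha_Xe^{-\la\Phi}|\le C(1+\la s)^me^{-c\la s}$, and $P^\la$ has norm $O(1/\la)$ on the space $C^m_b(\omega')$ of $C^m$ functions with bounded derivatives. As $P_2$ is bounded on this space, for large $\la$ a Neumann series solves
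\[
w_1=P^\la(c_1w_2),\qquad w_2=1+P_2(c_2w_1),
\]
with $w_1=O(1/\la)$ and $w_2=1+O(1/\la)$. Since $\p_2u=0$, the functions $g_i:=e^{\la u}w_i$ solve \eqref{g} in $\omega$. Finally, $f_1+f_2=e^{\la u}(h_1w_1+h_2w_2)>0$ for large $\la$.

\step{Fourth step: The case $k=\infty$.}
We have $w_2=1+Tw_2$, where
\[
Tw(X)=\int_0^\infty\!\!\int_0^\infty\gamma(X,s,t)\,w\big(\Psi(X,s,t)\big)\,ds\,dt,\qquad\Psi(X,s,t):=\ph^1_{-s}\ph^2_{-t}X,
\]
and $\gamma$ is smooth with compact support in the domain of $\Psi$. The vectors $\p_s\Psi,\p_t\Psi$ are the images of $-e_1,-e_2$ by the differential of $\ph^1_{-s}$, so they are independent. For smooth $w$, the $X$-derivatives of $w\circ\Psi$ are thus smooth combinations of its derivatives in $s$ and $t$. Integrating by parts in $s,t$, we write $\nabla Tw$ as a sum of integrals of $w\circ\Psi$ against smooth kernels. This formula extends to continuous $w$ by approximation. Hence $T$ maps $C^j$ into $C^{j+1}$ for all $j$, and $w_1,w_2$ are smooth. \cqfd

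\section{Global realizability without a smallness condition}\label{s.glo}
\subsection{The main results}
In this section $U$ is a divergence free field in $\RR^2$, of class $C^2$ at least, and $E=e(U)$ has no zero. Consider the condition
\begin{equation}\label{P}
\mbox{every $1$-line meets every $2$-line.}
\end{equation}

\begin{Thm}\label{thm.prod}
If $U\in C^{k+2}(\RR^2)^2$ and \eqref{P} holds, then $e(U)$ is isotropically realizable in $\RR^2$ with $\mu,p\in C^k(\RR^2)$.
\end{Thm}

\begin{Cor}\label{cor.half}
Assume that $U\in C^{k+2}(\RR^2)^2$, that $U(X)-MX$ is periodic, and that $e(U):B\geq0$ in $\RR^2$ for some $B\in\RR^{2\times2}_{s,0}\setminus\{0\}$. Then $e(U)$ is isotropically realizable in $\RR^2$ with $\mu,p\in C^k(\RR^2)$. This applies in particular under condition \eqref{ball}.
\end{Cor}

When $DU$ is periodic, we call a line {\em periodic} if it is invariant under a non-zero translation of $\ZZ^2$. Two disjoint periodic lines have parallel periods, so their orientations can be compared.

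\begin{Def}
An {\em $i$-band} is an open strip bounded by two periodic $i$-lines, which contains no periodic $i$-line but contains a periodic line of the other family. It is a {\em channel} if $e_i$ orients its two boundary lines in the same direction.
\end{Def}

In the language of foliations, a band which is not a channel is a Reeb component.

\begin{Thm}\label{thm.main}
Assume that $DU$ is periodic.
\begin{itemize}
\item[$i)$] If $e(U)$ has no channel, then it is isotropically realizable in $\RR^2$. So is $e(\tilde U)$, for every divergence free $\tilde U\in C^2(\RR^2)^2$ with periodic gradient such that $\|e(\tilde U)-e(U)\|_{L^\infty}$ is small enough.
\item[$ii)$] If $U$ is smooth and $e(U)$ has a channel, then there are smooth divergence free fields $\tilde U$, with $\tilde U-U$ periodic and $\|D\tilde U-DU\|_{L^\infty}$ arbitrarily small, such that $e(\tilde U)$ is not isotropically realizable in $\RR^2$. More precisely, there is an open strip on which every nonnegative Radon measure $\mu$ satisfying $\curl\Div\big(\mu\,e(\tilde U)\big)=0$ in $\RR^2$ vanishes.
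\end{itemize}
\end{Thm}

\begin{Rem}
Theorem~\ref{thm.main} characterizes the smooth periodic non-vanishing fields whose realizability in $\RR^2$ is stable. It does not assert that every field with a channel is itself non-realizable. No periodicity is required of $\mu$: by \cite[Proposition~4.1]{Bri}, a periodic viscosity may fail to exist for fields arbitrarily close to a constant.
\end{Rem}

\subsection{The case where all the principal lines cross}
\noindent{\bf Proof of Theorem~\ref{thm.prod}.}
We solve a Goursat problem whose data grow so fast that they dominate the coupling.

\step{First step: Global characteristic coordinates.}
Let $u(X)$ be the number such that the $2$-line through $X$ contains $\ph^1_{u(X)}(0)$. Let $v(X)$ be such that the $1$-line through $X$ contains $\ph^2_{v(X)}(0)$. By \eqref{P}, $(u,v)$ is a bijection of $\RR^2$, and it is $C^{k+1}$ by the implicit function theorem. Since $u\circ\ph^2_s=u$ and $\p_1u=1$ on the $1$-line through $0$, the gradient of $u$ never vanishes. Thus $\nabla u=h_2e_1$, and likewise $\nabla v=h_1e_2$, with $h_i>0$ and $\dv(h_ie_i)=0$. In the coordinates $(u,v)$, system \eqref{g} reads $\p_ug_1=b_1g_2$, $\p_vg_2=b_2g_1$, with $b_i\in C^k(\RR^2)$.

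For a smooth function $F$ consider
\begin{equation}\label{Goursat}
g_1(u,v)=F(v)+\int_0^u(b_1g_2)(s,v)\,ds,\qquad g_2(u,v)=F(u)+\int_0^v(b_2g_1)(u,t)\,dt.
\end{equation}
On a square $[-r,r]^2$ and for finite $j\le k$, the two integral operators have norm $O(1/\Lambda)$ as $\Lambda\to\infty$ with respect to
$\sum_{|\alpha|\le j}\Lambda^{-|\alpha|}\sup\big(e^{-\Lambda(|u|+|v|)}|\p^\alpha g|\big)$.
Hence \eqref{Goursat} has a unique continuous solution in $\RR^2$, which is of class $C^k$.

\step{Second step: Choice of $F$.}
Let $B(r)\geq1$ be a continuous nondecreasing bound for $|b_1|$, $|b_2|$, $h_1/h_2$ and $h_2/h_1$ on $[-r,r]^2$. Take a smooth even function $\la$, nondecreasing on $[0,\infty)$, with $\la(r)\geq4(1+4r)B(r)^3$ for $r\geq0$. Set
\[
F(r):=\la(r)\cosh\Big(\int_0^r\la\Big),\qquad\mbox{so that}\quad\int_0^rF\le\frac{F(r)}{\la(r)}\quad\mbox{for }r\geq0.
\]
Let $m(r)$ be the maximum of $|g_1|$ and $|g_2|$ on $[-r,r]^2$, and assume that $m\le2F$ on $[0,r]$. Substituting each equation of \eqref{Goursat} into the other, we get on $[-r,r]^2$
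\begin{equation}\label{err}
\begin{split}
\max\big(|g_1-F(v)|,|g_2-F(u)|\big)&\le B(r)\int_0^rF+B(r)^2\int_0^r\!\!\int_0^rm\big(\max(s,t)\big)\,ds\,dt\\
&\le(1+4r)B(r)^2\int_0^rF\le\frac{F(r)}{4B(r)}.
\end{split}
\end{equation}
In particular $m(r)\le\frac54F(r)$. As $m(0)=F(0)$, a continuity argument shows that \eqref{err} holds for all $r$. At a point where $r:=|v|\geq|u|$ it follows that
\[
h_1g_1+h_2g_2\geq h_1F(r)-(h_1+h_2)\frac{F(r)}{4B(r)}\geq\frac12\,h_1F(r)>0.
\]
The case $|u|\geq|v|$ is symmetric. \cqfd

In the rest of Section~\ref{s.glo}, $DU$ is periodic. The next lemma is a form of a classical dichotomy for transverse foliations of the torus (see \cite{HeHi}, and \cite{Suh} for the light rays of Lorentzian tori). We prove it in Section~\ref{ss.lem}.

\begin{Lem}\label{lem.per}
If \eqref{P} fails, then both families contain periodic lines. All the periodic lines are pairwise disjoint and invariant under the same primitive vector $z\in\ZZ^2$, and $e_1,e_2$ are $z$-periodic.
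\end{Lem}

\noindent{\bf Proof of Corollary~\ref{cor.half}.}
Use orthonormal axes in which $B$ is a positive multiple of $A(0)$. For a suitable choice of signs, $e_1$ takes its values in the cone $\{|y|\le x\}$ and $e_2$ in the cone $\{|x|\le y\}$. Suppose that \eqref{P} fails. Integrating $e_i$ over one period of a periodic $i$-line shows that each cone contains $z$ or $-z$. So $z$ is parallel to an edge of both cones, and the periodic lines are straight. Then
\[
Mz\cdot z=\big(U(X+z)-U(X)\big)\cdot z=\int_0^1E(X+sz)\,z\cdot z\,ds
\]
is positive for $X$ on a periodic $1$-line and negative for $X$ on a periodic $2$-line, which is absurd. Hence Theorem~\ref{thm.prod} applies. Finally, \eqref{ball} means that $2\,E:M_s>|E|^2$, which implies $E\neq0$ and $E:M_s>0$. \cqfd

\subsection{Periodic fields without a channel}
We first describe the geometry when \eqref{P} fails. Set $\xi(X):=X\cdot z/|z|^2$. In the cylinder $\RR^2/\ZZ z$, every $i$-line is confined between two closed $i$-lines. By the Poincar\'e--Bendixson theorem, the union $Z_i$ of the periodic $i$-lines is closed, and in each component of $\RR^2\setminus Z_i$ every $i$-line is asymptotic to one boundary line in the past and to the other one in the future. The following lemma is also proved in Section~\ref{ss.lem}.

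\begin{Lem}\label{lem.drift}
Let $D$ be the closed strip between two periodic lines, and let $b\in\{\pm e_1,\pm e_2\}$. Assume that all the periodic orbits of $b$ in $D$ are oriented in the direction of $z$. Then $\xi$ increases by at least $cs-C$ along any arc of an orbit of $b$ which has length $s$ and lies in $D$.
\end{Lem}

Let $S$ be an $i$-band and $\ell\subset S$ a periodic line. Parametrize $\ell$ at constant speed so that $\ell(u+1)=\ell(u)+z$ and $\xi(\ell(u))-u$ has zero mean. The $i$-line through $X\in S$ meets $\ell$ at a single point $\ell(u(X))$. This defines the {\em coordinate} $u$ of $(S,\ell)$, which is as regular as $E$ and satisfies
\begin{equation}\label{u}
\p_iu=0,\quad\p_{3-i}u\neq0,\quad u-\xi\mbox{ is $z$-periodic},\quad|u-\xi|\to\infty\mbox{ at }\p S.
\end{equation}
For the last property, note that the length of the $i$-arc from $\ell$ to $X$ tends to $\infty$ as $X$ approaches $\p S$, and apply Lemma~\ref{lem.drift}, with $z$ or $-z$, on each side of $\ell$.

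\medskip\noindent{\bf Proof of Theorem~\ref{thm.main} $i)$.}
Suppose first that \eqref{P} holds. For $X_1,X_2\in Y$, the $1$-line through $X_1$ crosses the $2$-line through $X_2$ transversally. Such a crossing persists under small changes of $X_1,X_2$ and uniformly small changes of $E$. By compactness, for $e(\tilde U)$ close to $E$, any two lines of different families which meet $Y$ intersect. Every periodic line has an integer translate meeting $Y$, so Lemma~\ref{lem.per} shows that $e(\tilde U)$ satisfies \eqref{P}. Theorem~\ref{thm.prod} then concludes.

Suppose now that \eqref{P} fails and that there is no channel. We shall integrate \eqref{LM} starting from $\xi=-\infty$.

\step{First step: All the bands open in the same direction.}
The sets $Z_1,Z_2$ are closed, periodic and disjoint, so their distance is positive. The plane thus splits into successive strips $\dots,D_j,Q_j,D_{j+1},\dots$, finite in number modulo $\ZZ^2$, as follows. The strip $D_j$ is closed, possibly reduced to one line. It is bounded by periodic lines of one family and contains no periodic line of the other, and this family alternates with $j$. The strip $Q_j$ is open and contains no periodic line. The bands are the sets $S_j:=Q_{j-1}\cup D_j\cup Q_j$. Let $\ell_j$ be the common boundary of $Q_{j-1}$ and $D_j$, and let $u_j$ be the coordinate of $(S_j,\ell_j)$.

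Since $S_j$ is not a channel, $\xi$ has the same limit $\ep_j\infty$, with $\ep_j=\pm1$, at both ends of the lines crossing $\ell_j$. Hence $u_j-\xi\to-\ep_j\infty$ at $\p S_j$. Follow a line crossing $\ell_{j+1}$ into $Q_j$. Along it $u_j$ is monotone and starts from $-\ep_j\infty$. The line is asymptotic to $\p D_j$, near which $u_j-\xi$ is bounded, so $u_j$ tends to $\ep_{j+1}\infty$. Therefore $\ep_j=\ep_{j+1}$. Changing $z$ into $-z$ if necessary, we assume that all $\ep_j=1$.

Define $v_i:=u_j$ on each $i$-band $S_j$, and $v_i:=-\infty$ elsewhere. Then $v_i:\RR^2\to[-\infty,\infty)$ is continuous and constant along the $i$-lines. Since the bands cover the plane, $r:=\max(v_1,v_2)$ is finite, and $r-\xi$ is continuous and periodic.

\step{Second step: The past of a point.}
For each $X$ we define an arc $X^i_s:=\ph^i_{-\sigma s}(X)$, $0\le s<\tau_i(X)$, where $\sigma=\sigma_i(X)=\pm1$. If $X$ lies in an $i$-band $S_j$, this is the arc from $X$ to $\ell_j$. Otherwise $X$ lies in a strip $D_j$ bounded by $i$-lines, and we take the half-line along which $u_j$ decreases, with $\tau_i(X)=\infty$.

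If $X$ lies in a strip $Q_j$, its arc leaves $Q_j$ through the side on which $v_{3-i}=-\infty$. Thus, throughout each $(3-i)$-band, the arcs follow the direction in which $v_{3-i}$ decreases. Consequently:
\begin{itemize}
\item $\tau_i:\RR^2\to[0,\infty]$ is continuous, and $\sigma_i$ is locally constant where $\tau_i>0$;
\item $s\mapsto v_{3-i}(X^i_s)$ is nonincreasing, and is strictly decreasing as long as it is finite.
\end{itemize}
Moreover $\xi(X^i_s)\le\xi(X)-cs+C$. In an $i$-band this follows from Lemma~\ref{lem.drift}. In the remaining strips $D_j$ it holds because $u_j-\xi$ is bounded and $|\p_iu_j|\geq c$. We deduce that
\begin{equation}\label{past}
r(X^i_s)-r(X)\le\min(0,C-cs),\qquad\tau_i\le C\,(1+r-v_i),
\end{equation}
and, for all admissible $s,s'>0$,
\begin{equation}\label{strict}
v_{3-i}(X^i_s)<r(X),\qquad r\big((X^i_s)^{3-i}_{s'}\big)<r(X).
\end{equation}

\step{Third step: Construction of the viscosity.}
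Let $\mathcal B_\la$ be the Banach space of continuous functions with finite norm $\sup e^{-\la r}|f|$. Put $W_i(X,s):=\exp\big(-\sigma\int_0^sa_i(X^i_t)\,dt\big)$, which lies between $e^{-Cs}$ and $e^{Cs}$. Define
\[
T_if(X):=-\sigma\int_0^{\tau_i(X)}W_i(X,s)\,(a_if)(X^i_s)\,ds,\qquad F_i(X):=e^{\la v_i(X)}\,W_i\big(X,\tau_i(X)\big),
\]
with $F_i:=0$ outside the $i$-bands. Let $\la$ be large. By \eqref{past} and dominated convergence, $T_i$ acts on $\mathcal B_\la$ and $F_i\in\mathcal B_\la$, with norms bounded independently of $\la$. Since $\tau_i\le C$ wherever $v_i=r$, we also have $F_1+F_2\geq c\,e^{\la r}$, with $c$ independent of $\la$. Along each $i$-line,
\[
(\p_i+a_i)F_i=0,\qquad(\p_i+a_i)T_if=-a_if.
\]
So any solution in $\mathcal B_\la$ of
\begin{equation}\label{fix}
f_1=F_1+T_1f_2,\qquad f_2=F_2+T_2f_1
\end{equation}
solves \eqref{LM}. Up to a constant, the norms of $T_1F_2$ and $T_1T_2$ are bounded by the suprema in $X$ of
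\[
\int_0^{\tau_1(X)}e^{Cs-\la r(X)}F_2(X^1_s)\,ds,\qquad
\int_0^{\tau_1(X)}\!\!\int_0^{\tau_2(X^1_s)}e^{C(s+s')+\la[r((X^1_s)^2_{s'})-r(X)]}\,ds'\,ds.
\]
By \eqref{past}, \eqref{strict} and dominated convergence, these are continuous periodic functions of $X$ which decrease to $0$ as $\la\to\infty$. By Dini's theorem the convergence is uniform. The same holds with the indices exchanged. Hence \eqref{fix} is solvable for large $\la$, with $\|f_i-F_i\|_{\mathcal B_\la}\to0$. Then $f_1+f_2\geq(c-o(1))\,e^{\la r}>0$, and $E$ is realizable in $\RR^2$.

\step{Fourth step: Stability.}
It remains to check that $\tilde E=e(\tilde U)$ has no channel when it is uniformly close to $E$. Choose its principal directions $\tilde e_i$ close to $e_i$. Let $D_j'\subset S_j$ be disjoint closed neighborhoods of the $D_j$, of a fixed small width.

Let $D_j$ be bounded by $i$-lines. Since $S_j$ is not a channel, $e_i$ points into $S_j$ on both sides, or out of $S_j$ on both sides. The same is true of $\tilde e_i$. By the Poincar\'e--Bendixson theorem, $S_j$ contains an $i$-line of $\tilde E$ with period $z$. In particular all the periodic lines of $\tilde E$ have period $z$.

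Next, the $i$-line of $E$ through a point $X\notin Z_i$ spirals in the cylinder, so it crosses a $z$-periodic curve transverse to $e_i$. The $i$-lines of $\tilde E$ starting near $X$ cross this curve too. They cannot be periodic, since they would cross it infinitely often. By compactness, the periodic $i$-lines of $\tilde E$ all lie in those $D_j'$ for which $D_j$ is bounded by $i$-lines. There $\tilde e_i\cdot\nabla u_j$ has the sign of $\p_iu_j$, and this sign gives their orientation. So the periodic lines of $\tilde E$ and of $E$ form the same sequence of groups with the same orientations, and $\tilde E$ has no channel. \cqfd

\subsection{Periodic fields with a channel}
\noindent{\bf Proof of Theorem~\ref{thm.main} $ii)$.}
The idea is that a channel bounds the exponential growth rate of any viscosity at both of its ends, whereas a small oscillation of high frequency forces an arbitrarily large rate.

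Changing $U$ into $-U$ if necessary, we assume that the channel $S$ is a $2$-band. Let $\ell\subset S$ be a periodic $1$-line, and let $u$ be the coordinate of $(S,\ell)$. Choose the signs so that $e_1$ orients $\ell$, and $e_2$ orients $\p S$, in the direction of $z$. Then $\p_1u>0$. Up to the reflection $(x,y)\mapsto(x,-y)$ we have $e_2=-R_\perp e_1$. Thus $e_1$ leaves $S$ through the boundary line $m^+$ located to the left of $\ell$, and enters $S$ through the other one, $m^-$.

Near $\ell$ we use the signed distance $d$ to $\ell$, positive on the left, and the arc length $s$ of the nearest point of $\ell$. Fix a smooth $z$-periodic function $q$ on $\bar S$ such that $q=d$ near $\ell$, $q=\pm(1-{\rm dist}(\cdot,m^\pm))$ near $m^\pm$, and $0<|q|<1$ in $S\setminus\ell$. Then
\begin{equation}\label{edge}
\p_1q\geq\tfrac12\quad\mbox{and}\quad|\p_2q|\le C\,(1-|q|)\qquad\mbox{near }\p S.
\end{equation}

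\step{First step: A function increasing along both families.}
By Lemma~\ref{lem.drift}, for large $T$ the function $t_0:=\frac1T\int_0^T\xi\circ\ph^2_\tau\,d\tau$ satisfies $\p_2t_0>0$ in $\bar S$. For a large constant $a$, the function $t_1:=t_0+aq$ satisfies $\p_1t_1>0$ and $\p_2t_1>0$ in a $z$-periodic neighborhood $V$ of $\p S$. Let $\gamma$ be a smooth function such that $0\le\gamma'\le1$, $\gamma'$ has compact support, and $\gamma'=1$ on the bounded set $(u-t_1)(S\setminus V)$. By \eqref{u}, $t_2:=t_1+\gamma(u-t_1)$ extends smoothly to $\bar S$. Since $\nabla t_2=(1-\gamma')\nabla t_1+\gamma'\nabla u$, we have $\p_1t_2>0$ and $\p_2t_2\geq0$ in $\bar S$. Hence, for small $\alpha>0$, the function $t:=(1-\alpha)t_2+\alpha t_0$ satisfies
\begin{equation}\label{time}
\p_1t\geq c,\quad\p_2t\geq c,\quad t(X+z)=t(X)+1\qquad\mbox{in }\bar S.
\end{equation}

\step{Second step: The perturbation.}
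Let $\delta>0$ be small with $\tan\delta$ rational, and set
\[
\ep:=\delta/4,\qquad x':=s\cos\delta-d\sin\delta,\qquad y':=s\sin\delta+d\cos\delta.
\]
There are arbitrarily large $N$ such that $Nx'$ and $Ny'$ are $z$-periodic modulo $2\pi$, and we consider only these $N$. Let $\kappa_1(s)$ be the value of $\kappa/\cos2\delta$ on $\ell$. Let $\chi\in C^\infty_c((-2,2);[0,1])$ equal $1$ on $[-1,1]$. For small $\eta>0$ define
\[
\Psi:=\kappa_1(s)\Big[d^2\,\chi\Big(\frac d{2\eta}\Big)\sin2\delta+\frac{2\ep}{N^2}\,\chi\Big(\frac d\eta\Big)\big(\cos Ny'-\cos Nx'\big)\Big].
\]
This function is $z$-periodic and supported in $S$. We extend it periodically to the integer translates of $S$, which are disjoint or equal, and by zero elsewhere. Set $\tilde U:=U+R_\perp\nabla\Psi$ and $\tilde E:=e(\tilde U)$. Then
\begin{equation}\label{small}
\|D\tilde U-DU\|_{L^\infty}\le C\delta+C_\eta/N.
\end{equation}

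Where $|d|\le2\eta$, the first term of $\Psi$ changes $E$ into $\kappa_1A(-\delta)+O(\eta)$, in the frame $(\nabla s/|\nabla s|,\nabla d)$. In this frame rotated by $-\delta$ we thus have, for $|d|\le2\eta$,
\begin{equation}\label{tE}
\tilde E=\kappa_1\begin{pmatrix}1&g\\ g&-1\end{pmatrix}+O\Big(\eta+\frac{C_\eta}N\Big),\qquad g:=\ep\,\chi\Big(\frac d\eta\Big)(\cos Nx'+\cos Ny').
\end{equation}
As $|g|\le2\ep$, for small $\eta$ and large $N$ the angle from $\nabla s$ to $\tilde e_1$ lies in $[-3\delta/2,-\delta/2]$ there.

Now consider the trigonometric polynomial
\[
\psi_0(x,y):=\cos y-\cos x+\ep\big(\sin x\sin y-\tfrac1{32}\sin2x\sin2y\big).
\]
With $g_0:=\ep(\cos x+\cos y)$, a direct computation gives the key identity
\begin{equation}\label{key}
\begin{split}
\begin{pmatrix}1&g_0\\ g_0&-1\end{pmatrix}:\E\psi_0&=\ep\big[(\cos x+\cos y)^2-2\cos x\cos y+\tfrac14\cos2x\cos2y\big]\\
&=\ep\big(1+\tfrac12\cos2x\big)\big(1+\tfrac12\cos2y\big)\geq\frac\ep4.
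\end{split}
\end{equation}
Let $\psi_N:=N^{-2}\psi_0(Nx',Ny')$. In the frame of \eqref{tE}, $\E\psi_N=(\E\psi_0)(Nx',Ny')+O(\eta+1/N)$.

From now on $e_i,\p_i,\kappa$ refer to $\tilde E$, and we put
\[
L\psi:=\nabla^2\psi\,e_1\cdot e_2=\frac1{2\kappa}\,\tilde E:\E\psi.
\]
We fix $\delta$ small, and then $\eta$ small. By \eqref{time}--\eqref{key}, for all large $N$ we have in $\bar S$
\begin{equation}\label{prop}
\p_it\geq c,\qquad\p_iq\le-c\ \mbox{ if }|q|\le2\eta,\qquad L\psi_N\geq c\ \mbox{ if }|q|\le\eta\qquad(i=1,2),
\end{equation}
and \eqref{edge} still holds. Here and below $c$ and $C$ do not depend on $N$.

Let $\mu\geq0$ be a Radon measure with $\curl\Div(\mu\tilde E)=0$, and let $\nu:=\kappa\mu$. Then
\begin{equation}\label{weak}
\int L\psi\,d\nu=0\qquad\mbox{for all }\psi\in C^2_c(\RR^2).
\end{equation}
All the test functions below are extended by zero outside $S$.

\step{Third step: A growth rate independent of $N$.}
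Let $G(q):=(q+2\eta)_+^3(1-q)_+^3$. We claim that
\begin{equation}\label{G}
-G'(q)\,(\p_1t\,\p_2q+\p_2t\,\p_1q)\geq c\,|G'(q)|-C\,G(q),\qquad L\big(G(q)\big)\geq-C\big(G(q)+|G'(q)|\big).
\end{equation}
Indeed, $L(G(q))=G''\p_1q\,\p_2q+G'Lq$ and $|Lq|\le C$. Near $q=-2\eta$ we have $G',G''\geq0$ and we use \eqref{prop}. Near $q=1$ we have $G'\le0$, and \eqref{edge} gives $\p_1q\ge\frac12$, $|G'\p_2q|\le CG$ and $|G''\p_2q|\le C|G'|$. In between, $G$ is bounded from below by a positive constant.

For $K,R\geq1$, the function $T(t):=e^{-Kt}(1-t/R)_+^3$ satisfies $-T'\geq KT$ and $T''\geq K|T'|$. By \eqref{prop} and \eqref{G},
\[
L\big(T(t)G(q)\big)\geq(cK-C)\,|T'|\,G+c\,|T'|\,|G'|-C\,T\,(G+|G'|)\geq T\,G,
\]
provided that $K$ is large enough, independently of $N$ and $R$. We fix such a $K$. Let $\beta$ be smooth, equal to $0$ for $t\le0$ and to $1$ for $t\geq1$, and take $\psi=\beta(t)T(t)G(q)$ in \eqref{weak}. The contribution of the compact set $\bar S\cap\{0\le t\le1\}$ is bounded uniformly in $R$. Letting $R\to\infty$ we obtain
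\[
\int_{S\cap\{t\geq1\}}e^{-Kt}G(q)\,d\nu<\infty.
\]
The substitution $(e_1,e_2,t,q)\to(-e_1,-e_2,-t,-q)$ preserves $L$, \eqref{edge} and \eqref{prop}, and gives the same estimate at the other end. Therefore
\begin{equation}\label{growth}
\int_{S\cap\{|q|\le\eta\}}e^{-K|t|}\,d\nu<\infty.
\end{equation}

\step{Fourth step: A test function with $L\psi\geq0$.}
Let $w:=1/\cosh(Kt)$, so that $|\nabla w|+|\nabla^2w|\le Cw$. Let $H(q):=(\eta^2-q^2)_+^3$. We have
\[
L\big(wH(q)\big)\geq w\,\big(H''\p_1q\,\p_2q-C|H'|-CH\big).
\]
As $|q|$ increases to $\eta$, $H''$ is positive and $|H'|+H=o(H'')$. By \eqref{prop} it follows that $L(wH(q))\geq w\,h(q)$, where $h$ is continuous on $(-\eta,\eta)$, independent of $N$, and positive outside a compact subset of this interval. Choose $\zeta\in C^\infty_c(-\eta,\eta)$, $\zeta\geq0$, such that $h+c\,\zeta>0$ on $(-\eta,\eta)$, with the constant $c$ of \eqref{prop}. Since $|\psi_N|+|\nabla\psi_N|\le C/N$, the function
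\[
\psi:=w\,\big(H(q)+\zeta(q)\,\psi_N\big)
\]
satisfies, once $N$ is large enough,
\[
L\psi\geq w\,\Big(h(q)+c\,\zeta(q)-\frac CN\,1_{{\rm supp}\,\zeta}(q)\Big)>0\qquad\mbox{in }S\cap\{|q|<\eta\}.
\]
This choice of $N$ does not depend on $\mu$. The function $\psi$ is $C^2$ and supported in $S\cap\{|q|\le\eta\}$, and its derivatives up to order two are $O(e^{-K|t|})$. By \eqref{growth}, truncation in $t$ and dominated convergence, \eqref{weak} holds for $\psi$. Hence $\mu$ vanishes on $S\cap\{|q|<\eta\}$. In view of \eqref{small}, the proof is complete. \cqfd

\subsection{Proofs of the technical lemmas}\label{ss.lem}
\noindent{\bf Proof of Lemma~\ref{lem.per}.}
Let $\ell$ be a periodic line, and let $z$ be a primitive vector parallel to its period. Then $\ell+z=\ell$, since otherwise all the lines $\ell+jz$, $j\geq1$, would lie strictly on one side of $\ell$. The translation preserves the orientation of $\ell$, so $e_1,e_2$ are $z$-periodic. Periodic lines with non-parallel periods intersect. A $1$-line and a $2$-line with the same period are disjoint, since they cannot meet twice. It is thus enough to prove \eqref{P} under the assumption that no periodic $1$-line is disjoint from a periodic $2$-line.

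The fields $e_i$ are defined on the torus $\RR^2/2\ZZ^2$. If there is a periodic line, say a $1$-line, let $\Gamma$ be its projection on this torus. If there is none, let $\Gamma$ be a simple closed curve transverse to $e_2$; such a curve exists for any $C^1$ vector field without zeros on the torus \cite[Section~14.2]{KaHa}. In both cases $\Gamma$ is not contractible. Its lifts form a sequence of disjoint curves $(\Gamma_j)_{j\in\ZZ}$ with a common period $z'$, primitive in $2\ZZ^2$, and $e_2$ crosses all of them in the same direction.

If a $2$-line missed some $\Gamma_j$, one of its halves would be bounded in $\RR^2/\ZZ z'$. The Poincar\'e--Bendixson theorem would give a periodic $2$-line disjoint from $\Gamma_j$, which is excluded in both cases. So the $2$-line through any $X$ meets $\Gamma_0$ at exactly one point. Its parameter $u(X)$ is a $C^1$ function whose level sets are the $2$-lines. We may arrange that $u(X+z')=u(X)+1$ and $\p_1u>0$. We must show that $u$ maps each $1$-line onto $\RR$.

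In the first case, a $1$-line stays between two of the curves $\Gamma_j$ and goes to infinity at both ends. Hence $|u|\to\infty$ at both ends, and the monotonicity of $u$ concludes.

In the second case, $2\ZZ^2$ acts freely by increasing homeomorphisms on the set $\RR$ of $2$-lines, and $z'$ acts as $u\mapsto u+1$. A second generator thus induces a circle homeomorphism without periodic points. By Poincar\'e's theorem \cite[Section~11.2]{KaHa}, it is semi-conjugate to an irrational rotation. So there are a continuous nondecreasing function $H$ and an injective homomorphism $\rho:2\ZZ^2\to\RR$ such that $w:=H\circ u$ satisfies $w(X+n)=w(X)+\rho(n)$.

On the torus, each forward half of a $1$-line has an accumulation point, and so it crosses some short $2$-arc twice. In the plane it therefore meets two distinct translates of the same $2$-line, on which $w$ takes different values. Hence $w(\ph^1_sX)-w(X)>0$ for large $s$. This difference is nondecreasing in $s$ and continuous on the torus, so it is at least $c>0$ for some $s$ independent of $X$. Thus $w$, and hence $u$, is unbounded above and below on each $1$-line. \cqfd

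\noindent{\bf Proof of Lemma~\ref{lem.drift}.}
A forward orbit which stays in $D$ is periodic or asymptotic to a periodic orbit, so $\xi\to+\infty$ along it. Hence, for each $X\in D$, there is a time at which the orbit of $X$ is outside $D$ or $\xi$ has increased by more than $1$. This is an open condition on $X$, and $D/\ZZ z$ is compact, so this time can be bounded by a constant $T$. Any arc in $D$ then splits into pieces of length at most $T$, and $\xi$ increases by more than $1$ along each piece except possibly the last. \cqfd

\section{A few counter-examples}\label{s.exa}
\subsection{A non-vanishing periodic field which is not realizable in the plane}
\begin{Thm}\label{thm.cex}
For every $\alpha\in(\pi,2\pi)$ there is a smooth divergence free field $U$ with periodic gradient, such that $e(U)$ has no zero, takes its values in a sector of $\RR^{2\times2}_{s,0}$ of opening $\alpha$, and is not isotropically realizable in $\RR^2$.
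\end{Thm}

\begin{proof}
Take $\delta\in(0,\pi/8)$ with $\pi+2\delta<\alpha$, such that some $\omega\in\ZZ^2\setminus\{0\}$ has polar angle $\delta-\pi/4$. By Theorem~\ref{thm.main}~$ii)$, it suffices to construct a smooth field $U$ with periodic gradient such that $E=e(U)=\kappa A(\theta)$ has a channel, with $\kappa>0$ and $0\le\theta\le\pi/2+\delta$. We take $e_1=(\cos\theta,\sin\theta)$ and $e_2=(\sin\theta,-\cos\theta)$.

Let $g,\chi:\RR\to[0,1]$ and $\phi:\RR\to\RR$ be smooth, even and $1$-periodic. We require that $g(0)=0$, $g=1$ on $[\frac18,\frac78]$, $\chi=0$ on $[-\frac18,\frac18]$, and $\chi=1$ on $[\frac14,\frac34]$. For a large integer $n$, to be chosen after $\phi$, set
\[
U:=\Big(x+2\int_0^yg,\ -y\Big)+R_\perp\nabla\big(n^{-2}\chi(y)\,\phi(n\,\omega\cdot X)\big).
\]
Then $DU$ is periodic and $E(-X)=E(X)$. For $|y|\le\frac18$ we have $E\neq0$ and $0\le\theta\le\pi/8$. The axis $\{y=0\}$ is a periodic $1$-line, which $e_2$ crosses downwards. For $\frac18\le y\le\frac78$,
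\[
E=\sqrt2\,A(\pi/8)+\tfrac12|\omega|^2\chi(y)\,\phi''(n\,\omega\cdot X)\,A(\delta)+O(1/n).
\]
There $E:A(\delta+\pi/4)=2\sqrt2\cos(\pi/4+2\delta)+O(1/n)>0$, so that $E\neq0$ and $\delta<\theta<\delta+\pi/2$. In particular $\omega\cdot e_2=|\omega|\cos(\theta-\delta-\pi/4)\geq|\omega|/\sqrt2$.

For $\frac14\le y\le\frac34$ the error term vanishes. Hence $\cos\theta/(\omega\cdot e_2)=b(n\,\omega\cdot X)$, where $b$ is smooth, $1$-periodic, independent of $n$, and $|b|\le\sqrt2/|\omega|$. Where $\phi''$ is very negative, $\theta$ is close to $\pi/2+\delta$ and $b\le-\sin\delta/(2|\omega|)$. We choose $\phi$ so that this occurs outside a small fraction of the period. The mean $\bar b$ of $b$ is then negative. Let $B$ be a primitive of $b-\bar b$, which is periodic, and let $q:=y+n^{-1}B(n\,\omega\cdot X)$. Then
\[
\p_2q=-\cos\theta+(b-\bar b)\,\omega\cdot e_2=-\bar b\;\omega\cdot e_2>0\qquad\mbox{for }\tfrac14\le y\le\tfrac34.
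\]
For large $n$, the backward $2$-line from the origin therefore stays in $\{y>0,\ q<\frac12\}$. By the Poincar\'e--Bendixson theorem, there is a $2$-line of period $(1,0)$ in $\{y>0\}$. Let $s\mapsto m(s)$ be the lowest one. As $e_2$ is even, $s\mapsto-m(-s)$ is the highest periodic $2$-line in $\{y<0\}$, and it is oriented in the same direction. The strip between these two lines contains the axis, so it is a channel.
\end{proof}

\subsection{An example with a vanishing field}
The radius in \eqref{ball} is optimal for every average, even for realizability in a small disk.

\begin{Pro}
Let $M$ be a trace-free matrix with $M_s\neq0$, and let $\ep>0$. There is a smooth divergence free field $U$, with $U(X)-MX$ periodic and $|e(U)-M_s|<|M_s|+\ep$, such that $e(U)$ is not isotropically realizable in any neighborhood of the origin.
\end{Pro}

\begin{proof}
Use rotated coordinates in which $M_s=aA(\pi/4)$ with $a>0$. Let $\chi\in C^\infty_c(D(0,\frac12);[0,1])$ equal $1$ near $0$. Let $\Psi$ be the periodic extension of $-2a\,n^{-2}\chi\cos ny$, and set $U:=MX+R_\perp\nabla\Psi$. Then $|e(U)-M_s|\le|M_s|+O(1/n)$, and $e(U)=(1-\cos ny)M_s$ near $0$.

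If \eqref{Stokes} holds near $0$, the continuous function $w:=\mu\,(1-\cos ny)$ solves $w_{xx}=w_{yy}$ and vanishes for $y=0$. So $w=F(x+y)-F(x-y)$ for some function $F$, and $w$ is odd in $y$. This contradicts $\mu>0$.
\end{proof}

\subsection{The case of a Lipschitz strain field}
The assumption $U\in C^2$ cannot be weakened to $U\in C^{1,1}$, even locally. For $U:=(x+y|y|,-y)$ the strain field has no zero, and the first component of \eqref{Stokes} reads
\[
\p_y\big(|y|\,\mu\big)=\p_x(p-\mu).
\]
Suppose that $\mu$ and $p$ are continuous near the origin. Then $y\mapsto|y|\int\mu(x,y)\phi(x)\,dx$ is of class $C^1$ near $0$ for every test function $\phi$ with small support. This is impossible when $\mu>0$, $\phi\geq0$ and $\phi\not\equiv0$.

\end{document}
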